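\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ic}{\sqrt{-1}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\bw}{\overline{w}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{R}}
\newcommand{\DD}{\mathscr{D}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{assumption}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{$G$-invariant holomorphic Morse inequalities by averaging}
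\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected compact Lie group act on a compact complex manifold $M$, on a Hermitian line bundle $L$ and on a vector bundle $E$, and suppose that $0$ is a regular value of the moment map $\mu$ of $L$. We give a short proof of Puchol's holomorphic Morse inequalities for the invariant part of $H^\bullet(M,L^p\otimes E)$. We average the ordinary heat kernel over the group, and the integral over the reduction appears by Fourier inversion. The proof also covers two situations in which the original statement has to be amended: the curvature may degenerate along the orbits, and the generic stabilizer on $\mu^{-1}(0)$ may act non-trivially on $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,J)$ be a connected compact complex manifold of dimension $n$, and let $L$ and $E$ be holomorphic Hermitian vector bundles on $M$, with $\rank L=1$. We write $\n^L$ for the Chern connection of $L$, $R^L$ for its curvature and $\omega=\frac{\ic}{2\pi}R^L$. No positivity is required of $\omega$. Let $M(q)$ be the open set where $R^L$ is non-degenerate with exactly $q$ negative eigenvalues. Inspired by Witten's approach to Morse theory \cite{Wi}, Demailly \cite{De} proved that, as $p\to+\infty$,
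\begin{equation}
\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p\otimes E)\leq \rank(E)\frac{p^n}{n!}\sum_{j=0}^q(-1)^{q-j}\int_{M(j)}|\omega^n|+o(p^n).
\end{equation}
Bismut \cite{Bi} deduced these inequalities from the behavior of the heat kernel of the Kodaira Laplacian (see also \cite[Sect. 1.6--1.7]{MM}), and Berman \cite{Be} gave a proof based on rescaling, compactness and dominated convergence.

In \cite{Pu}, Puchol established analogous inequalities for the part of the cohomology which is invariant under a compact group. His proof follows the method developed by Ma and Zhang \cite{MZ} for invariant Bergman kernels. He localizes the invariant heat kernel near the zero set of the moment map by means of a Dirichlet problem, pushes the Laplacian down to the quotient, and studies the resolvent of the rescaled operator in a family of adapted Sobolev spaces. A further argument handles the orbifold points.

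In this paper, we prove these inequalities without doing any analysis on the quotient. The invariant heat kernel is the average of the ordinary one, and all we need to know about the latter is an exponential bound and its scaling limit. Both are proved below. The results we take for granted are Hodge theory, the slice theorem, the interior estimates for parabolic equations and Mehler's formula.

Let us describe the setting. A connected compact Lie group $G$, of dimension $d$ and with Lie algebra $\g$, acts holomorphically on $M$, $L$ and $E$, preserving the metrics of $L$ and $E$. It acts on sections by $(g\cdot s)(x)=g\,s(g^{-1}x)$. For $K\in\g$, put $K^M_x=\frac{\partial}{\partial t}|_{t=0}\,e^{-tK}x$ and $\lie_Ks=\frac{\partial}{\partial t}|_{t=0}\,e^{tK}\cdot s$. The moment map $\mu\colon M\to\g^*$ is given by the Kostant formula
\begin{equation}
\label{kostant}
2\pi\ic\,\mu(K)=\n^L_{K^M}-\lie_K .
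\end{equation}
As in \cite{Pu}, we work throughout under the following hypothesis.

\begin{assumption}
\label{regular}
The point $0\in\g^*$ is a regular value of $\mu$.
\end{assumption}

Then $P=\mu^{-1}(0)$ is a submanifold whose points $y$ have finite stabilizers $G_y$, and $\omega|_P$ descends to a form $\omega_G$ on the orbifold $M_G=P/G$ (see Section \ref{sect-reduction}). Integrals over $M_G$ are taken over its regular part. Let $Y_y=\{K^M_y:K\in\g\}$ be the tangent space to the orbit, and let $G^0$ be the subgroup of elements acting trivially on $M$. The dimension of $(L^p_x\otimes E_x)^{G^0}$ is independent of $x\in M$, and we omit $x$ from the notation.

Puchol's formulation rests on two properties, which are presented in \cite[Lemma 3.3 and Sect.~6.2]{Pu} as consequences of Assumption \ref{regular}.
\begin{itemize}
\item[(A)] For $y\in P$, the form $\omega(\cdot\,,J\cdot)$ is non-degenerate on $Y_y$, and its number $r$ of negative eigenvalues is independent of $y$.
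\item[(B)] $G_y=G^0$ for almost every $y\in P$.
\end{itemize}
Under (A), $J$ induces a complex structure on $TM_G$ for which $\omega_G$ is of type $(1,1)$. We then define $M_G(q)$ from $\omega_G$ as we defined $M(q)$ from $\omega$, and we set $M_G(\leq q)=\bigcup_{j\leq q}M_G(j)$.

\begin{thm}[{Puchol \cite[Thms. 1.3 and 1.5]{Pu}}]
\label{thm-puchol}
Under \textup{(A)} and \textup{(B)}, for $0\leq q\leq n$ and $p\to+\infty$,
\begin{multline}
\label{strong-puchol}
\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p\otimes E)^G\\
\leq \dim(L^p\otimes E)^{G^0}\frac{p^{n-d}}{(n-d)!}\int_{M_G(\leq q-r)}(-1)^{q-r}\omega_G^{n-d}+o(p^{n-d}),
\end{multline}
and equality holds for $q=n$. Under \textup{(A)} alone, we have the weak inequalities
\begin{equation}
\dim H^q(M,L^p\otimes E)^G\leq \dim(L^p\otimes E)^{G^0}\frac{p^{n-d}}{(n-d)!}\int_{M_G(q-r)}(-1)^{q-r}\omega_G^{n-d}+o(p^{n-d}).
\end{equation}
For an effective action, the factor $\dim(L^p\otimes E)^{G^0}$ is $\rank(E)$.
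\end{thm}

\begin{rem}
Neither (A) nor (B) follows from Assumption \ref{regular}. Without (A) the integer $r$ is not defined, and without (B) the equality case of \eqref{strong-puchol} can fail, even for a positive $L$. We give examples in Section \ref{sect-examples}.
\end{rem}

We will prove a more general statement, which needs Assumption \ref{regular} only. For $y\in P\cap M(q)$, let $\lambda_y$ be the determinant line of a $G_y$-stable $q$-dimensional subspace of $T_y^{(1,0)}M$ on which $R^L$ is negative definite. As a representation of $G_y$, it does not depend on this subspace. Set
\begin{equation}
m_p(y)=\dim(\lambda_y\otimes L^p_y\otimes E_y)^{G_y},\qquad
I_q(p)=\frac{1}{(n-d)!}\int_{(P\cap M(q))/G}m_p\,|\omega_G^{n-d}|,
\end{equation}
with $I_q(p)=0$ if $P$ is empty. We fix a common multiple $p_0$ of the orders $|G_y|$, $y\in P$. Then $m_p$ and $I_q(p)$ depend only on the class of $p$ modulo $p_0$.

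\begin{thm}
\label{thm-general}
For $0\leq q\leq n$ and $p\to+\infty$,
\begin{equation}
\label{strong-general}
\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p\otimes E)^G\leq p^{n-d}\sum_{j=0}^q(-1)^{q-j}I_j(p)+o(p^{n-d}),
\end{equation}
and equality holds for $q=n$. In particular, $\dim H^q(M,L^p\otimes E)^G\leq p^{n-d}I_q(p)+o(p^{n-d})$.
\end{thm}

The proof has two main steps. Choose any $J$- and $G$-invariant Riemannian metric on $M$, and let $D_p=\sqrt2(\db+\db^*)$, acting on $\Omega^{0,\bullet}(M,L^p\otimes E)$. Let $\{s_j\}$ be an orthonormal basis of the $G$-invariant $(0,q)$-forms with $D_p^2s_j=\alpha_js_j$. For $u>0$, the local trace of the invariant heat kernel is
\begin{equation}
\label{def-B}
B^q_{p,u}(x)=\sum_je^{-u\alpha_j/p}|s_j(x)|^2 .
\end{equation}
The first step is a single bound, valid both near $P$ and away from it.

\begin{thm}
\label{thm-bound}
For $u>0$ and $m\in\N$, there is $C>0$ such that for all $p\geq1$ and $x\in M$,
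\begin{equation}
B^q_{p,u}(x)\leq Cp^{n-d/2}\big(1+\sqrt p\,|\mu(x)|\big)^{-m}.
\end{equation}
\end{thm}

Thanks to this bound, a pointwise limit above almost every point of $P$ is enough. We call $y\in P$ \emph{regular} if $G_y$ acts trivially on $T_yP/Y_y$. Define $\rho\geq0$ by $\rho\,dv_M=|\omega^n|/n!$, and let $dK$ be the Lebesgue measure on $\g$ induced by the Haar measure $dg$ of mass $1$.

\begin{thm}
\label{thm-limit}
Let $p\to+\infty$ in a fixed class modulo $p_0$. For $y\in P$, $Z\in T_yM$ and $u>0$, the limit
\begin{equation}
\beta^q_u(y,Z)=\lim_{p\to+\infty}p^{d/2-n}B^q_{p,u}\big(\exp_y(Z/\sqrt p)\big)
\end{equation}
exists. If $y\notin M(q)$, it tends to $0$ as $u\to+\infty$. If $y\in M(q)$ is regular, there is a positive definite quadratic form $Q$ on $T_yM$ such that for all $Z$,
\begin{equation}
\label{fourier}
\lim_{u\to+\infty}\beta^q_u(y,Z)=|G_y|\,m_p(y)\,\rho(y)\int_\g e^{-2\pi\ic\,\omega(K^M_y,Z)}e^{-Q(K^M_y)}\,dK .
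\end{equation}
\end{thm}

The integral in \eqref{fourier} is a Fourier transform, evaluated at $d\mu_y(Z)$. Integrating it in the directions normal to $P$ therefore amounts to setting $K=0$, and Theorem \ref{thm-general} follows.

Several of the ideas used here come from earlier work. The averaged heat kernel was used by Donnelly \cite{Do} and by Br\"uning and Heintze \cite{BH} to count invariant eigenfunctions. The closest precedent for Theorem \ref{thm-limit} is due to Paoletti \cite{Pa}. For a positive $L$, he averages the Szeg\H{o} kernel and rescales the group variable near the stabilizer, as we do for the heat kernel. The Kostant formula is already the source of the normal decay in \cite{MZ,Pu}, and the passage from heat traces to Morse inequalities is Bismut's \cite{Bi}. Unlike \cite[Thm.~1.9]{Pu}, Theorem \ref{thm-limit} gives no rate of convergence; the inequalities do not require one.

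The plan is the following. Section \ref{sect-reduction} contains the geometric facts about $P$ and $M_G$. Section \ref{sect-heat} deals with the ordinary heat kernel. Theorems \ref{thm-bound} and \ref{thm-limit} are proved in Sections \ref{sect-localization} and \ref{sect-asymptotic}. In Section~\ref{sect-proof}, we deduce Theorems \ref{thm-general} and \ref{thm-puchol} and give the two examples.

\section{The reduction of $M$}
\label{sect-reduction}

In this section, we check that a few standard facts on symplectic reduction hold for a possibly degenerate $\omega$.

Since $\n^L$ is $G$-invariant, $\mu$ is equivariant and $[\lie_K,\n^L_V]=\n^L_{[K^M,V]}$ for every vector field $V$. By \eqref{kostant}, this identity reads $R^L(K^M,V)=-2\pi\ic\,V(\mu(K))$, that is,
\begin{equation}
\label{moment}
d\mu(K)=\omega(K^M,\cdot).
\end{equation}
Thus Assumption \ref{regular} says that $K\mapsto\omega(K^M_y,\cdot)$ is injective for $y\in P$. It follows that $G_y$ is finite and, as $P$ is $G$-stable, that
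\begin{equation}
\label{linear}
Y_y\cap\ker\omega_y=0,\qquad Y_y\subset T_yP=\{V\in T_yM:\omega(Y_y,V)=0\}.
\end{equation}
So the invariant form $\omega|_P$ is horizontal, and it descends to a form $\omega_G$.

By the slice theorem, a neighborhood of $Gy$ in $P$ is isomorphic to $G\times_{G_y}S$, where $S=T_yP/Y_y$. The stabilizers in this neighborhood are conjugate to subgroups of $G_y$, so $p_0$ exists by compactness. The non-regular points correspond to the vectors fixed by an element of $G_y$ acting non-trivially on $S$, and these form a finite union of proper subspaces. Hence the regular points form an open subset of full measure in $P$. It fibers, with fibers $G/G_y$, over a manifold, the regular part of $M_G$.

Let $N_y$ be the orthogonal complement of $T_yP$ in $T_yM$. Choose an orthonormal basis $\{e_j\}$ of $N_y$ and a basis $\{K_i\}$ of $\g$ of volume $1$ for $dK$. The Jacobian of the isomorphism $d\mu_y\colon N_y\to\g^*$ is
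\begin{equation}
\label{def-delta}
\delta(y)=\big|\det\big(\omega(K^M_{i,y},e_j)\big)_{i,j}\big|.
\end{equation}
The next computation is familiar from the work of Duistermaat and Heckman \cite{DH}.

\begin{lemma}
\label{lem-volume}
For every bounded measurable $G$-invariant function $f$ on $P$,
\begin{equation}
\int_Pf(y)\,|G_y|\,\frac{\rho(y)}{\delta(y)}\,dv_P(y)=\frac1{(n-d)!}\int_{M_G}f\,|\omega_G^{n-d}|.
\end{equation}
\end{lemma}

\begin{proof}
Complete $\xi=(K^M_{i,y})_i$ to a basis $(\xi,v)$ of $T_yP$. By \eqref{linear}, in the Pfaffian of $\omega$ in the basis $(\xi,v,e)$ of $T_yM$, the $\xi_i$ can only be paired with the $e_j$. Therefore
\[
\rho(y)\,dv_P(\xi,v)=\frac{|\omega^n(\xi,v,e)|}{n!}=\delta(y)\frac{|\omega^{n-d}(v)|}{(n-d)!}.
\]
So $\frac\rho\delta\,dv_P$ is the product of $|\omega_G^{n-d}|/(n-d)!$ and of the density induced by $dK$ along the orbits. For this density, the orbit $G/G_y$ has volume $1/|G_y|$.
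\end{proof}

\section{The heat kernel on $M$}
\label{sect-heat}

This section concerns the kernel $\HH_{p,u}(x,x')$ of $e^{-\frac upD_p^2}$ with respect to $dv_M(x')$. The group plays no role here. Results of this kind are well known (see \cite{Bi,MM,MMZ}, and \cite{HZ} for a scaling approach), and we include proofs to keep the argument self-contained.

\subsection{Rescaling the operator $D_p$}

Set $\mathcal E=\Lambda^{0,\bullet}(T^*M)\otimes E$ and $\E_p=\mathcal E\otimes L^p$. The Chern connections of $T^{(1,0)}M$, $E$ and $L$ induce an invariant Hermitian connection $\n$ on $\E_p$. If $\{w_j\}$ is a local orthonormal frame of $T^{(1,0)}M$ with dual frame $\{w^j\}$, then
\begin{equation}
\label{dirac}
D_p=\sqrt2\sum_j\big(\bw^j\wedge\n_{\bw_j}-i_{\bw_j}\n_{w_j}\big)+\Psi,
\end{equation}
where $\Psi$ is a section of $\End(\mathcal E)$ independent of $p$. In particular, $|[D_p,f]s|=|df|\,|s|$ for a real function $f$.

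Fix $\e>0$ smaller than the injectivity radius of $M$, and let $y\in M$. The \emph{rescaled chart} at $y$ is the map $Z\mapsto\exp_y(Z/\sqrt p)$, for $Z\in T_yM$ with $|Z|<\e\sqrt p$. In this chart, we identify $\E_p$ with $\mathcal E_y$ by radial parallel transport and the choice of a unit vector in $L_y$. The measure $p^ndv_M$ is uniformly comparable to $dZ$, and converges to it locally uniformly.

In normal coordinates $X$ and in the radial trivialization, the connection form of $L$ is $\frac12R^L_y(X,\cdot)+O(|X|^2)$, and that of $\mathcal E$ is $O(|X|)$. Putting $X=Z/\sqrt p$, we get for $V\in T_yM$
\begin{equation}
\label{rescale}
\begin{aligned}
p^{-1/2}\n_V&=\n^0_V+\OO, &\qquad \n^0_V&:=\partial_V-\pi\ic\,\omega_y(Z,V),\\
p^{-1/2}D_p&=\DD+\OO, &\qquad \DD&:=\sqrt2\sum_j\big(\bw^j\wedge\n^0_{\bw_j}-i_{\bw_j}\n^0_{w_j}\big).
\end{aligned}
\end{equation}
Here $\partial_V$ is the derivative in the variable $Z$, and the frame in $\DD$ is frozen at $y$. The letter $\OO$ stands for any differential operator of order at most $1$ whose coefficients, and each of their derivatives, are $O(p^{-1/2}(1+|Z|)^2)$ uniformly in $y$.

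\subsection{The model heat kernel}

Choose the $w_j$ so that $R^L_y(w_j,\bw_k)=a_j\delta_{jk}$. Let $Z_j$ be the component of $Z$ in the real plane determined by $w_j$, and let $\Pi_j=\bw^j\wedge i_{\bw_j}$. As $[\n^0_{w_j},\n^0_{\bw_k}]=a_j\delta_{jk}$, we have $\DD^2=(\n^0)^*\n^0+\sum_ja_j(2\Pi_j-1)$. Mehler's formula (see \cite[Appendix E]{MM}) gives
\begin{equation}
\label{mehler}
k_u(Z):=e^{-u\DD^2}(Z,0)=\prod_{j=1}^n\frac{a_j\,e^{ua_j(1-2\Pi_j)}}{4\pi\sinh(ua_j)}\exp\Big(-\frac{a_j|Z_j|^2}{4\tanh(ua_j)}\Big),
\end{equation}
where a factor with $a_j=0$ is $\frac1{4\pi u}e^{-|Z_j|^2/4u}$. The magnetic translations
\begin{equation}
\label{def-T}
(T_Vf)(Z)=e^{-\pi\ic\,\omega_y(V,Z)}f(Z+V),\qquad V\in T_yM,
\end{equation}
commute with $\n^0$, so that $e^{-u\DD^2}(\cdot\,,Z')=T_{-Z'}k_u$.

Let $Q(Z)=\frac14\sum_j|a_j||Z_j|^2$, and let $\Pi$ be the orthogonal projection of $\mathcal E_y$ onto $\big(\bigwedge_{a_j<0}\bw^j\big)\otimes E_y$. Since $\rho(y)=\prod_j\frac{|a_j|}{2\pi}$, we read from \eqref{mehler} that
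\begin{equation}
\label{large-u}
|k_u|\leq Ce^{-Q}\quad\text{for }u\geq1,\qquad\qquad \lim_{u\to+\infty}k_u=\rho(y)\,e^{-Q}\,\Pi .
\end{equation}

\subsection{Decay and convergence of the heat kernel}

We first bound $\HH_{p,u}$ by Gaffney's method of exponential weights \cite{Ga}; see \cite{KMM} for its use with the bundles $L^p$.

\begin{prop}
\label{prop-decay}
For $u>0$ and $k,\ell\in\N$, there is $C>0$ such that for all $p\geq1$ and $x,x'\in M$,
\begin{equation}
\big|\n_x^k\n_{x'}^\ell\HH_{p,u}(x,x')\big|\leq Cp^{n+(k+\ell)/2}e^{-\sqrt p\,\dist(x,x')}.
\end{equation}
\end{prop}

\begin{proof}
Fix $x$, and let $\phi=-\sqrt p\,\dist(x,\cdot)$, a Lipschitz function with $|d\phi|\leq\sqrt p$. For a smooth section $s$, put $s_t=e^{-\frac tpD_p^2}s$. With $L^2$ norms,
\begin{align*}
\frac12\frac d{dt}\|e^\phi s_t\|^2&=-\frac1p\,\mathrm{Re}\,\big\langle D_ps_t,D_p(e^{2\phi}s_t)\big\rangle\\
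&\leq-\frac1p\|e^\phi D_ps_t\|^2+\frac2{\sqrt p}\|e^\phi D_ps_t\|\,\|e^\phi s_t\|\leq\|e^\phi s_t\|^2 .
\end{align*}
Hence $\|e^\phi s_t\|\leq e^t\|e^\phi s\|$.

Consider the cylinder $\{0<t<2u,\ |Z|<\e\}$ in the rescaled chart at $x$. On it $e^\phi\geq e^{-\e}$, so the norm of $s_t(Z)$ in $L^2(dt\,dZ)$ is at most $Cp^{n/2}\|e^\phi s\|$. By \eqref{rescale}, $s_t(Z)$ solves there a uniformly parabolic equation with scalar principal part, whose coefficients are bounded in $\mathscr C^\infty$ independently of $p$ and $x$. The interior estimates for such an equation (see \cite{LSU}) bound each derivative of a solution at $(u,0)$ by a uniform constant times its $L^2$ norm on the cylinder. Thus
\[
|\n^ks_u(x)|\leq Cp^{(n+k)/2}\|e^\phi s\|.
\]
By duality, this means that
\begin{equation}
\label{weighted}
\int_M\big|\n^k_x\HH_{p,u}(x,z)\big|^2e^{2\sqrt p\,\dist(x,z)}\,dv_M(z)\leq Cp^{n+k}.
\end{equation}
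Finally, $\HH_{p,u}(x,x')=\int_M\HH_{p,u/2}(x,z)\HH_{p,u/2}(x',z)^*\,dv_M(z)$. We conclude by \eqref{weighted} at time $u/2$, the Cauchy--Schwarz inequality and $\dist(x,x')\leq\dist(x,z)+\dist(x',z)$.
\end{proof}

\begin{prop}
\label{prop-scaling}
Fix $u>0$ and $y\in M$. In the rescaled chart at $y$, locally uniformly in $(Z,Z')$,
\begin{equation}
\lim_{p\to+\infty}p^{-n}\HH_{p,u}(Z,Z')=(T_{-Z'}k_u)(Z).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop-decay} and \eqref{rescale}, the kernels $p^{-n}\HH_{p,u}$ are locally bounded in $\mathscr C^1$. By Ascoli's theorem, it is enough to identify their limit points. For this it suffices to show that $e^{-\frac upD_p^2}f\to e^{-u\DD^2}f$ in $L^2_{\mathrm{loc}}(T_yM)$ for every $f\in\mathscr C^\infty_c(T_yM,\mathcal E_y)$.

Every moment of $|k_t|$ is bounded for $0<t\leq u$. Hence the functions
\[
f_t(Z):=(e^{-t\DD^2}f)(Z)=\int_{T_yM}e^{-\pi\ic\,\omega_y(X,Z)}k_t(X)f(Z-X)\,dX,\qquad 0<t\leq u,
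\]
are bounded in the Schwartz space. Let $\chi$ be a smooth function on $M$, supported in the ball $B(y,\e)$ and equal to $1$ near $y$. Its derivatives in the rescaled chart are $O(p^{-1/2})$. We view $\chi f_t$ as a section of $\E_p$ over $M$. By \eqref{rescale}, $(\partial_t+\frac1pD_p^2)(\chi f_t)$ is $O(p^{-1/2})$ in $L^2(M,p^ndv_M)$, uniformly in $t$. For large $p$ we have $\chi f=f$, and Duhamel's formula gives
\[
\chi f_u-e^{-\frac upD_p^2}f=\int_0^ue^{-\frac{u-t}pD_p^2}\Big(\partial_t+\frac1pD_p^2\Big)(\chi f_t)\,dt .
\]
The heat operators are contractions, so this is also $O(p^{-1/2})$ in $L^2(M,p^ndv_M)$.
\end{proof}

\section{Localization near $P$}
\label{sect-localization}

In this section we prove Theorem \ref{thm-bound}. Let $\tr_q$ denote the trace on the part of degree $q$ of a fiber of $\E_p$. The orthogonal projection onto the invariant sections is $s\mapsto\int_Gg\cdot s\,dg$. Therefore
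\begin{equation}
\label{average}
B^q_{p,u}(x)=\tr_q\big[S_x(x)\big],\qquad\text{where}\quad S_x=\int_Gg\cdot\HH_{p,u}(\cdot\,,x)\,dg .
\end{equation}
Here $S_x$ is an invariant section of $\E_p\otimes\E_{p,x}^*$, the group acting on the first factor only. Note also that by \eqref{kostant}, on sections of $\E_p$,
\begin{equation}
\label{kostant-p}
\lie_K=\n_{K^M}-2\pi\ic\,p\,\mu(K)-\nu(K),
\end{equation}
where $\nu(K)$ is a section of $\End(\mathcal E)$, linear in $K$ and independent of $p$.

We fix a bi-invariant metric on $G$, and a compact neighborhood $U$ of $P$ on which $K\mapsto K^M_x$ is injective. As $\dist(e^Kx,x)=|K^M_x|+O(|K|^2)$ uniformly in $x$, there are $c,\e_0>0$ such that
\begin{equation}
\label{orbit}
\dist(gx,g'x)\geq c\,\dist(g,g')\qquad\text{if }x\in U\text{ and }\dist(g,g')\leq\e_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Set $\theta_p(x)=\int_Ge^{-\sqrt p\,\dist(gx,x)}dg\leq1$. Proposition \ref{prop-decay} gives
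\begin{equation}
\label{derivatives}
|(\n^kS_x)(x)|\leq C_k\,p^{n+k/2}\,\theta_p(x).
\end{equation}
We have $\lie_KS_x=0$, and $K^M(\mu(K))=0$ by \eqref{moment}. So \eqref{kostant-p} yields, for every $m$,
\[
\big(2\pi\ic\,p\,\mu(K)\big)^mS_x=\big(\n_{K^M}-\nu(K)\big)^mS_x .
\]
We evaluate this at $x$, apply \eqref{derivatives} and take the supremum over $|K|=1$. Together with the case $m=0$, this gives
\begin{equation}
\label{almost}
\big(1+\sqrt p\,|\mu(x)|\big)^m|S_x(x)|\leq C_m\,p^n\,\theta_p(x).
\end{equation}
Outside $U$, the function $|\mu|$ is bounded below, and the theorem follows from \eqref{almost} with $m+d$ in place of $m$.

It remains to see that $\theta_p\leq Cp^{-d/2}$ on $U$. Cover $G$ by finitely many compact sets $A$ of diameter at most $\e_0$. Given $x\in U$, let $g_A$ minimize $\dist(gx,x)$ on $A$. For $g\in A$, \eqref{orbit} gives
\[
2\dist(gx,x)\geq\dist(gx,g_Ax)\geq c\,\dist(g,g_A).
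\]
Hence $\theta_p(x)\leq\sum_A\int_Ge^{-\frac c2\sqrt p\,\dist(g,g_A)}dg\leq Cp^{-d/2}$.
\end{proof}

\section{Asymptotic of the invariant heat kernel near $P$}
\label{sect-asymptotic}

We now prove Theorem \ref{thm-limit}, letting $p\to+\infty$ in Section \ref{sect-p} and $u\to+\infty$ in Section \ref{sect-u}. We fix $y\in P$ and work in the rescaled chart at $y$. An element $h\in G_y$ commutes with $\exp_y$ and with parallel transport, so it acts in the chart by $(h\cdot f)(Z)=h\,f(h^{-1}Z)$. As $p$ stays in one class modulo $p_0$, the action of $h$ on the fiber $\E_{p,y}\simeq\mathcal E_y$ does not depend on $p$.

\subsection{Rescaling the action of $G$}
\label{sect-p}

Let $K\in\g$ and $\xi=K^M_y$. Since $\mu(y)=0$, \eqref{moment} gives $\sqrt p\,\mu(K)=\omega_y(\xi,Z)+\OO$ in the chart. By \eqref{rescale} and \eqref{kostant-p},
\begin{equation}
\label{generator}
p^{-1/2}\lie_K=\partial_\xi-\pi\ic\,\omega_y(\xi,Z)+\OO .
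\end{equation}
Up to $\OO$, this is the generator of the group $t\mapsto T_{t\xi}$. Now $e^{tK/\sqrt p}\cdot\sigma$ is obtained from $\sigma$ by solving the transport equation $\partial_tf=p^{-1/2}\lie_Kf$ along its characteristics. Solutions of ordinary differential equations depend continuously on the coefficients. Hence, for locally uniform convergence of continuous sections in the chart,
\begin{equation}
\label{action-limit}
\sigma_p\to\sigma\quad\Longrightarrow\quad e^{K/\sqrt p}\cdot\sigma_p\to T_{K^M_y}\sigma .
\end{equation}

From now on we fix $Z\in T_yM$. Put $x_p=\exp_y(Z/\sqrt p)$ and $\sigma_p=p^{-n}\HH_{p,u}(\cdot\,,x_p)$. Then $\sigma_p\to T_{-Z}k_u$ by Proposition \ref{prop-scaling}. By \eqref{average} and Proposition \ref{prop-decay},
\begin{equation}
\label{average-p}
\begin{aligned}
&p^{d/2-n}B^q_{p,u}(x_p)=p^{d/2}\int_G\tr_q\big[(g\cdot\sigma_p)(x_p)\big]\,dg,\\
&|(g\cdot\sigma_p)(x_p)|\leq Ce^{2|Z|}e^{-\sqrt p\,\dist(gy,y)}.
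\end{aligned}
\end{equation}
So the complement of any neighborhood of $G_y$ contributes an exponentially small term. Near each $h\in G_y$, write $g=he^{K/\sqrt p}$. Then $p^{d/2}dg$ has a bounded density with respect to $dK$, which tends to $1$. By \eqref{orbit} and \eqref{average-p}, the integrand is dominated by $C'e^{-c|K|}$. Dominated convergence and \eqref{action-limit} show that the limit $\beta^q_u(y,Z)$ exists and that
\begin{equation}
\label{beta}
\beta^q_u(y,Z)=\sum_{h\in G_y}\int_\g\tr_q\Big[h\,\big(T_{K^M_y}T_{-Z}k_u\big)(h^{-1}Z)\Big]\,dK .
\end{equation}

\subsection{Computation of the limit for large time}
\label{sect-u}

The kernel of $Q$ is $\ker\omega_y$, so $Q$ is positive definite on $Y_y$ by \eqref{linear}. Hence \eqref{large-u} allows us to pass to the limit under the integral in \eqref{beta}:
\begin{equation}
\label{beta-infty}
\lim_{u\to+\infty}\beta^q_u(y,Z)=\rho(y)\sum_{h\in G_y}\tr_q[h\,\Pi]\,F(h^{-1}Z),\qquad F:=\int_\g T_{K^M_y}T_{-Z}\,e^{-Q}\,dK .
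\end{equation}
If $y\notin M(q)$, then either $\rho(y)=0$ or the image of $\Pi$ lies in another degree, and the limit is $0$.

\begin{lemma}
\label{lem-stabilizer}
If $y\in M(q)$ is regular, then $F$ is $G_y$-invariant.
\end{lemma}

\begin{proof}
As $\omega$ vanishes on $Y_y$, we have $T_\xi T_{\xi'}=T_{\xi+\xi'}$ for $\xi,\xi'\in Y_y$, and so $T_\xi F=F$. By \eqref{linear} and \eqref{def-T}, it follows that $F(X+\xi)=F(X)$ for $X\in T_yP$ and $\xi\in Y_y$. Since $y$ is regular, we get $F\circ h^{-1}=F$ on $T_yP$ for each $h\in G_y$.

Let $J'$ be the complex structure of $T_yM$ equal to $\mathrm{sign}(a_j)J$ on the $j$-th plane. It commutes with $G_y$, and $Q(X)=\frac\pi2\omega(X,J'X)$. For any $V\in T_yM$ and any function $f$,
\[
\big(e^QT_V(e^{-Q}f)\big)(X)=e^{-Q(V)}e^{-\pi\left(\omega(V,J'X)+\ic\,\omega(V,X)\right)}f(X+V),
\]
and the second exponent is $\C$-linear in $X$ with respect to $J'$. Thus $e^QF$ is $J'$-holomorphic, and so is $e^Q(F\circ h^{-1}-F)$. This last function vanishes on $T_yP$. But $J'Y_y\cap T_yP=0$, by \eqref{linear} and because $\omega(\xi,J'\xi)>0$ for $\xi\neq0$. Counting dimensions, we find $T_yP+J'T_yP=T_yM$. A holomorphic function which vanishes on such a real subspace is zero.
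\end{proof}

Let $y\in M(q)$ be regular. As a representation of $G_y$, the image of $\Pi$ in $\E_{p,y}$ is $\lambda_y\otimes L^p_y\otimes E_y$, and it lies in degree $q$. Hence $\sum_h\tr_q[h\,\Pi]=|G_y|\,m_p(y)$. Moreover, by \eqref{def-T},
\[
F(Z)=\int_\g e^{-2\pi\ic\,\omega(K^M_y,Z)}e^{-Q(K^M_y)}\,dK .
\]
Now \eqref{fourier} follows from \eqref{beta-infty} and Lemma \ref{lem-stabilizer}, and Theorem \ref{thm-limit} is proved.

\section{Proof of the inequalities}
\label{sect-proof}

We prove Theorem \ref{thm-general} in Section \ref{sect-general} and specialize it in Section \ref{sect-puchol}. Section \ref{sect-examples} shows that (A) and (B) can fail.

\subsection{Proof of Theorem \ref{thm-general}}
\label{sect-general}

For $\alpha>0$, the spaces $W_j^\alpha$ of invariant $(0,j)$-forms $s$ with $D_p^2s=\alpha s$ form an exact complex under $\db$, since $\db s=0$ implies $s=\frac2\alpha\db\db^*s$. Hence $\sum_{j\leq q}(-1)^{q-j}\dim W^\alpha_j=\dim\db W^\alpha_q$, which is non-negative and vanishes for $q=n$. By Hodge theory, $W_j^0\simeq H^j(M,L^p\otimes E)^G$. Summing over $\alpha$ with the weights $e^{-u\alpha/p}$, we get
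\begin{equation}
\label{trace-inequality}
\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p\otimes E)^G\leq\sum_{j=0}^q(-1)^{q-j}\int_MB^j_{p,u}\,dv_M,
\end{equation}
with equality for $q=n$.

There are finitely many classes modulo $p_0$, so we may keep $p$ in one of them. By Theorem~\ref{thm-bound}, the complement of a tubular neighborhood of $P$ contributes $O(p^{-\infty})$ to $\int_MB^j_{p,u}\,dv_M$. In the tubular neighborhood, write $x=\exp_y(Z/\sqrt p)$ with $y\in P$ and $Z\in N_y$. Then $p^{d/2}dv_M$ has a bounded density with respect to $dZ\,dv_P(y)$, which tends to $1$. If the neighborhood is small, Assumption \ref{regular} gives $\sqrt p\,|\mu(x)|\geq c|Z|$. So Theorem \ref{thm-bound} bounds $p^{d/2-n}B^j_{p,u}(x)$ by $C(1+|Z|)^{-d-1}$, and by dominated convergence
\begin{equation}
\label{limit-p}
\lim_{p\to+\infty}p^{d-n}\int_MB^j_{p,u}\,dv_M=\int_P\int_{N_y}\beta^j_u(y,Z)\,dZ\,dv_P(y)<+\infty .
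\end{equation}

By \eqref{def-B}, $\beta^j_u$ is non-negative and non-increasing in $u$. We can therefore let $u\to+\infty$ under the integral in \eqref{limit-p}. By \eqref{def-delta} and the Fourier inversion formula, for $y\in P\cap M(j)$,
\[
\int_{N_y}\Big(\int_\g e^{-2\pi\ic\,\omega(K^M_y,Z)}e^{-Q(K^M_y)}\,dK\Big)dZ=\frac1{\delta(y)} .
\]
Almost every $y\in P$ is regular, so Theorem \ref{thm-limit} and Lemma \ref{lem-volume} give
\begin{equation}
\label{limit-u}
\lim_{u\to+\infty}\lim_{p\to+\infty}p^{d-n}\int_MB^j_{p,u}\,dv_M=\int_{P\cap M(j)}m_p(y)\,|G_y|\,\frac{\rho(y)}{\delta(y)}\,dv_P(y)=I_j(p),
\end{equation}
the right-hand side being constant on the chosen class.

We multiply \eqref{trace-inequality} by $p^{d-n}$, and let first $p\to+\infty$ and then $u\to+\infty$. The left-hand side does not depend on $u$, so \eqref{limit-u} yields \eqref{strong-general}, with equality for $q=n$. Adding the inequalities for $q$ and $q-1$ gives the weak inequality. \qed

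\subsection{Proof of Theorem \ref{thm-puchol}}
\label{sect-puchol}

Assume (A), and let $y\in P$ and $b=\omega(\cdot\,,J\cdot)$. As $\omega$ vanishes on $Y_y$, the spaces $Y_y$ and $JY_y$ are $b$-orthogonal. By (A) their sum is direct, and $\omega$ is non-degenerate on this complex subspace, with $r$ negative eigenvalues as a $(1,1)$-form. By \eqref{linear}, we thus have a $b$-orthogonal splitting into complex subspaces
\[
T_yM=(Y_y\oplus JY_y)\oplus(T_yP\cap JT_yP).
\]
The last summand projects isomorphically onto $T_yP/Y_y$. This defines the complex structure of $TM_G$, and identifies the restriction of $\omega$ with $\omega_G$. It follows that $(P\cap M(j))/G=M_G(j-r)$, and on this set $|\omega_G^{n-d}|=(-1)^{j-r}\omega_G^{n-d}$.

The subgroup $G^0\subset G_y$ acts trivially on $\lambda_y$. Hence $m_p\leq\dim(L^p\otimes E)^{G^0}$, with equality almost everywhere under (B). Consequently
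\[
I_j(p)\leq\frac{\dim(L^p\otimes E)^{G^0}}{(n-d)!}\int_{M_G(j-r)}(-1)^{j-r}\omega_G^{n-d},
\]
with equality under (B), and Theorem \ref{thm-puchol} follows from Theorem \ref{thm-general}. \qed

\subsection{Two examples}
\label{sect-examples}

In both examples $E$ is trivial, the action is effective and the metrics are those of Fubini--Study.

To see that (A) can fail, let $S^1$ rotate both factors of $M=\mathbb P^1\times\mathbb P^1$ with weight $1$, and let $L=\mathcal O(2)\boxtimes\mathcal O(-2)$. Put $t_j=|z_j|^2/(1+|z_j|^2)$. For a suitable lift of the action, $\mu$ is a non-zero multiple of $2t_1-2t_2-1$. It does not vanish at the four fixed points, so $0$ is a regular value. For $K\neq0$, $\omega(K^M,JK^M)$ is a positive multiple of $t_1(1-t_1)-t_2(1-t_2)$. On $P$, where $t_2$ ranges over $[0,\frac12]$, this equals $\frac14-t_2$ and changes sign.

To see that (B) can fail, let $G=SU(2)/\{\pm1\}$ act on the projective space $M=\mathbb P^3$ of binary cubic forms, and let $L=\mathcal O(2)$. Here $n=d=3$. A point with infinite stabilizer is a weight line for a maximal torus, and $\mu\neq0$ there because the weights $\pm1,\pm3$ are non-zero. As $\omega$ is positive, Assumption \ref{regular} holds, and so does (A) with $r=0$. The higher cohomology of $L^p$ vanishes, and the algebra of invariants of binary cubics is generated by the discriminant, which has degree $4$. So $\dim H^0(M,L^p)^G$ is $1$ for even $p$ and $0$ for odd $p$. On the other hand, the right-hand side of \eqref{strong-puchol} converges as $p\to+\infty$, so equality cannot hold for $q=n$. Theorem \ref{thm-general} gives the correct value: $P$ is the orbit of $y=[X_0^3+X_1^3]$, and $G_y\simeq\mathfrak S_3$ acts on $L_y$ by the sign character.

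\begin{thebibliography}{99}

\bibitem{Be} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem{Bi} J.-M. Bismut, \emph{Demailly's asymptotic Morse inequalities: a heat equation proof}, J. Funct. Anal. \textbf{72} (1987), 263--278.

\bibitem{BH} J. Br\"uning and E. Heintze, \emph{Representations of compact Lie groups and elliptic operators}, Invent. Math. \textbf{50} (1979), 169--203.

\bibitem{De} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), no.~4, 189--229.

\bibitem{Do} H. Donnelly, \emph{$G$-spaces, the asymptotic splitting of $L^2(M)$ into irreducibles}, Math. Ann. \textbf{237} (1978), 23--40.

\bibitem{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982), 259--268.

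\bibitem{Ga} M. P. Gaffney, \emph{The conservation property of the heat equation on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem{HZ} C.-Y. Hsiao and W. Zhu, \emph{Heat kernel asymptotics for Kohn Laplacians on CR manifolds}, J. Funct. Anal. \textbf{284} (2023).

\bibitem{KMM} Yu. A. Kordyukov, X. Ma and G. Marinescu, \emph{Generalized Bergman kernels on symplectic manifolds of bounded geometry}, arXiv:1806.06401.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr. \textbf{23}, Amer. Math. Soc., 1968.

\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. \textbf{254}, Birkh\"auser, 2007.

\bibitem{MMZ} X. Ma, G. Marinescu and S. Zelditch, \emph{Scaling asymptotics of heat kernels of line bundles}, arXiv:1406.0201.

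\bibitem{MZ} X. Ma and W. Zhang, \emph{Bergman kernels and symplectic reduction}, Ast\'erisque \textbf{318} (2008).

\bibitem{Pa} R. Paoletti, \emph{Scaling limits for equivariant Szeg\H{o} kernels}, J. Symplectic Geom. \textbf{6} (2008), 9--32; arXiv:math/0612547.

\bibitem{Pu} M. Puchol, \emph{$G$-invariant holomorphic Morse inequalities}, J. Differential Geom. \textbf{106} (2017), 507--558. Our references and comments concern the version arXiv:1506.04526.

\bibitem{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
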